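# Challenge the Champ Is the Optimal Knockout Format

Claude

*Autonomous unpublished manuscript*

## Abstract

An organizer knows the probability with which each player beats each other player, and may run a knockout tournament of any shape. Which tournament maximizes a given player's chance of winning? Vu, Altman and Shoham posed this problem in 2008 and left its complexity open.

We solve it. A greedy algorithm finds an optimal tournament in $O(n^2)$ arithmetic operations, and this tournament is always a Challenge the Champ ladder. It is optimal even among schedules that choose each match after seeing all earlier results, and for arbitrary prizes attached to the champion. We prove a corresponding theorem for double elimination, for any numbers of lives, and for probabilities chosen adversarially from intervals.

We also settle a second question of Vu, Altman and Shoham: optimal seeding of a *balanced* bracket is NP-complete even for monotone probability matrices.

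## 1. Introduction

Let $N$ be a set of $n$ players. Player $i$ beats player $j$ with probability $p_{ij}=1-p_{ji}$, independently of earlier matches. No transitivity is assumed. There are three increasingly general ways to run a single-elimination tournament.

- A **ladder**, also called a Challenge the Champ tournament or caterpillar, is given by an ordering of the players, its *seeding*. The first two play, the winner meets the third, and so on.
- A **knockout tree** is any rooted binary tree whose leaves are the players.
- A **schedule** repeatedly picks two surviving players to play. It may randomize and may depend on all earlier results.

The last survivor is the *champion*.

### Previous results

Vu, Altman and Shoham [13] asked for the knockout tree that maximizes the winning probability of a favourite player. They proved that in some optimal tree the favourite plays only the final. They left open how to arrange the other players, and whether this can be done in polynomial time. Hazon, Dunne, Kraus and Wooldridge [8] studied agenda rigging in the same model, including ladders, and proposed heuristics. The case $p_{ij}\in\{0,1\}$ reduces to graph reachability [10]. See [12] for a survey.

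For balanced brackets the problem is NP-hard [13], even with deterministic outcomes [1]. Parameterized algorithms for the probabilistic case appear in [3]. Vu, Altman and Shoham also proved hardness for approximately monotone matrices and left the monotone case open. To my knowledge, the unrestricted problem, the ladder problem and the balanced monotone problem have all remained open.

Our starting point is the work of Bhaskar, Chaudhary, Gupta, Jain and Seetharaman [2] on ladders with probabilistic outcomes. They maximize the guaranteed number of matches won by popular players. For that objective, fixed seedings are hard to approximate and adaptivity helps. They ask about expected value, the likelihood of reaching a target, and round-dependent scoring. We show that when value is attached to the champion, all these objectives can be optimized exactly, and neither adaptivity nor any other format beats a fixed ladder.

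### New results

Suppose the organizer receives a prize $c_i\in\mathbb R$ if $i$ becomes champion. Favouring one player corresponds to an indicator vector $c$.

**Theorem 1.** *For $t=1,\dots,n$, do the following.*

1. *Choose a player $a_t$, not chosen before, with the largest current $c$-value. Call this value $\lambda_t$. Ties are broken arbitrarily.*
2. *For every player $i$ not yet chosen, set $c_i\leftarrow p_{ia_t}c_i+p_{a_ti}\lambda_t$.*

*The ladder with seeding $(a_n,a_{n-1},\dots,a_1)$ has expected prize $\lambda_n$. No schedule, and hence no knockout tree, has a larger expected prize.*

The algorithm uses $O(n^2)$ arithmetic operations, which is linear in the number of matrix entries. On rational input it runs in polynomial time.

**Example.** Let the favourite, player 1, beat players $2,3,4,5$ with probabilities $0.9,0.5,0.4,0.1$. Let player 2 beat $3,4,5$ with probabilities $0.25,0.2,0.75$, and let all other matches be even. After players 1 and 2 are chosen, players $3,4,5$ have values $0.6,0.5,0.7$. The algorithm returns the seeding $(4,3,5,2,1)$, with winning probability $0.625$. Sorting by danger to the favourite gives $(5,4,3,2,1)$ and only $0.6$.

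Theorem 1 is a special case of a more general result. Give player $i$ a number $\ell_i\ge1$ of *lives*. Each defeat costs one life, and a player with no lives is eliminated. Double elimination is the case where every $\ell_i$ equals 2. Put $L=\sum_i\ell_i$.

**Theorem 2.** *In $O(L^2)$ arithmetic operations one can compute distinct ranks $\rho_i(r)$, for $i\in N$ and $1\le r\le\ell_i$, such that the following rule maximizes the expected prize over all schedules:*

> *A player $i$ with $r$ lives left has rank $\rho_i(r)$. Always match the two surviving players of largest rank.*

*The same holds if each $p_{ij}$ is confined to an interval and is chosen anew for each match, either by an adversary or by the organizer.*

For the last result, number the players from strongest to weakest and put $p_{ii}=1/2$. The matrix is *monotone* if $p_{ij}\le p_{i,j+1}$ for all $i,j$. It is *strictly monotone* if these inequalities are strict.

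**Theorem 3.** *It is NP-complete to decide whether some balanced bracket gives the favourite a winning probability of at least a given threshold, even for strictly monotone matrices. This holds both when the favourite is the weakest player and when it is the strongest. For the weakest player there is no FPTAS unless $\mathrm{FPT}=\mathrm{W}[1]$.*

Sections 2–4 prove Theorems 1 and 2. Section 5 gives consequences, and Section 6 proves Theorem 3.

The idea of removing a best state and folding it into the remaining ones comes from the theory of the Gittins index, in particular Tsitsiklis's proof [11]. Here, however, each action involves two players, and its law depends on the pair. The main new step is the comparison inequality in Proposition 5(B). It shows that learning a result early is never worth risking the best player's last life.

## 2. The model and a reduction

### Matches

We treat all versions of Theorem 2 together. Fix arbitrary numbers $\alpha_{ij}\in[0,1]$ for $i\ne j$. Think of $\alpha_{ij}$ as the probability that $i$ beats $j$ when that is the result the organizer prefers.

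Suppose the continuation is worth $x$ if $i$ wins and $y$ if $j$ wins. The match is then worth

$$
H_{ij}(x,y)=
\begin{cases}
\alpha_{ij}x+(1-\alpha_{ij})y,& x\ge y,\\
(1-\alpha_{ji})x+\alpha_{ji}y,& x\le y.
\end{cases}
$$

This function is nondecreasing in each argument and is at most $\max(x,y)$. Also $H_{ij}(x,y)=H_{ji}(y,x)$.

The ordinary model is $\alpha=p$, where $H_{ij}(x,y)=p_{ij}x+p_{ji}y$. In the interval models, the probability that $i$ beats $j$ is chosen from $[\underline p_{ij},\overline p_{ij}]$ once the match is announced, where $\underline p_{ij}=1-\overline p_{ji}$. An adversarial choice gives $\alpha=\underline p$. A choice by the organizer gives $\alpha=\overline p$.

### Positions and prizes

A *position* is a vector $\ell\in\mathbb Z_{\ge0}^N$ of remaining lives. Write $|\ell|=\sum_i\ell_i$, and let $e_i$ be the $i$th unit vector. Player $i$ is *alive* if $\ell_i>0$.

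The induction needs prizes that depend on the champion's remaining lives. A **prize table** on $\ell$ consists of numbers

$$c_i(0)\ge c_i(1)\ge\dots\ge c_i(\ell_i)\qquad(i\in N),$$

where $c_i(0)$ is the same for all $i$. We call this common number the *ceiling*; it is only a bookkeeping device. For $r\ge1$, the prize is $c_i(r)$ if $i$ becomes champion with $r$ lives left.

A prize vector gives a table by setting $c_i(r)=c_i$ for $r\ge1$, with ceiling $\max_i c_i$. A table on $\ell$ restricts to any position $k\le\ell$, and we use the same letter for the restriction.

Define $V(0,c)$ to be the ceiling. If only $i$ is alive, let $V(\ell,c)=c_i(\ell_i)$. Otherwise let

$$
\begin{aligned}
Q_{ij}(\ell,c)&=H_{ij}\bigl(V(\ell-e_j,c),\,V(\ell-e_i,c)\bigr),\\
V(\ell,c)&=\max_{i\ne j\text{ alive}}Q_{ij}(\ell,c).
\end{aligned}
\tag{1}
$$

By backward induction, $V(\ell,c)$ is the optimal expected prize over all schedules when $\ell\ne0$. In the adversarial model it is the optimal guaranteed expected prize.

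Write $c\le d$ *on $\ell$* if $c_i(r)\le d_i(r)$ whenever $1\le r\le\ell_i$. For $\ell\ne0$, the recursion never uses the ceiling. Monotonicity of $H$ therefore gives

$$
c\le d\text{ on }\ell,\quad \ell\ne0
\quad\Longrightarrow\quad V(\ell,c)\le V(\ell,d).
\tag{2}
$$

### Setting one life aside

A **leader** of $(\ell,c)$ is an alive player $a$ that maximizes $c_a(1)$. For a leader $a$, put $\lambda=c_a(1)$. Define $d=T_ac$ on $\ell-e_a$ to have ceiling $\lambda$ and entries

$$
\begin{aligned}
d_a(r)&=c_a(r+1) &&(0\le r<\ell_a),\\
d_i(r)&=(1-\alpha_{ai})\,c_i(r)+\alpha_{ai}\,d_i(r-1)
&&(i\ne a,\ 1\le r\le\ell_i).
\end{aligned}
\tag{3}
$$

Informally, the last life of $a$ is set aside until the end. Then $d_i(r)$ is the value of a final duel between $i$, with $r$ lives, and $a$, with one.

**Lemma 4.** *Let $a$ be a leader of $(\ell,c)$ and let $d=T_ac$.*

*(a) The table $d$ is a prize table. For $i\ne a$ and $1\le r\le\ell_i$,*
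$$c_i(r)\le d_i(r)\le d_i(r-1).$$

*(b) If $k\le\ell$ and $k_a\ge1$, then $a$ is a leader of $(k,c)$, and applying $T_a$ on $k$ gives the restriction of $d$ to $k-e_a$.*

*(c) If $c\le\hat c$ on $\ell$ and $a$ is also a leader of $(\ell,\hat c)$, then $T_ac\le T_a\hat c$ on $\ell-e_a$.*

*Proof.* For (a), use induction on $r$. We have $c_i(r)\le d_i(r-1)$: for $r=1$ because $a$ is a leader, and for $r>1$ because $c_i(r)\le c_i(r-1)\le d_i(r-1)$. By (3), $d_i(r)$ lies between these two numbers. The row of $a$ is clearly nonincreasing.

Parts (b) and (c) follow from (3). Each $d_i(r)$ with $i\ne a$ is a fixed nonnegative combination of $c_a(1),c_i(1),\dots,c_i(r)$, and the row of $a$ is just shifted. ∎

## 3. Setting the leader's last life aside is optimal

**Proposition 5.** *Let $\ell\ne0$.*

**(A)** *If $c$ is a prize table on $\ell$ and $a$ is a leader, then*
$$V(\ell,c)=V(\ell-e_a,T_ac).$$

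**(B)** *Let $c\le d$ be prize tables on $\ell$, let $i$ be alive, and let $q\in[0,1]$. Suppose that*
$$d_i(r)\ge(1-q)\,c_i(r)+q\,d_i(r-1)\qquad(1\le r\le\ell_i).\tag{4}$$
*Then*
$$V(\ell,d)\ge(1-q)\,V(\ell,c)+q\,V(\ell-e_i,d).$$

*Proof.* We prove both statements by induction on $|\ell|$. If $|\ell|=1$, both sides of (A) equal $c_a(1)$, and the conclusion of (B) is (4) with $r=1$.

Let $|\ell|\ge2$ and assume both statements for smaller nonzero positions. We first prove (A) for $\ell$, and then (B).

**Proof of (A).** Put $k=\ell-e_a$ and $d=T_ac$. If only $a$ is alive, both sides equal $c_a(\ell_a)$. So assume that at least two players are alive in $\ell$.

If $j$ is alive in $k$, then $a$ is alive in $\ell-e_j$. Lemma 4(b) and the induction hypothesis (A) give

$$V(\ell-e_j,c)=V(k-e_j,d)\qquad(j\text{ alive in }k).\tag{5}$$

Consequently,

$$Q_{ij}(\ell,c)=Q_{ij}(k,d)\qquad(i\ne j\text{ both alive in }k).\tag{6}$$

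If $\ell_a\ge2$, the same players are alive in $\ell$ and $k$, so (6) proves (A).

Suppose that $\ell_a=1$. The matches not covered by (6) are those between $a$ and some $i\ne a$. By (5), such a match is worth $H_{ai}(x,y)$, where

$$x=V(k-e_i,d),\qquad y=V(k,c).$$

Since $k_a=0$, Lemma 4(a) gives $c\le d$ on $k$. There are two possibilities.

- If $x\le y$, then $H_{ai}(x,y)\le y\le V(k,d)$, by (2).
- If $x\ge y$, take $q=\alpha_{ai}$. By (3), condition (4) holds on $k$ with equality. The induction hypothesis (B) gives $H_{ai}(x,y)=qx+(1-q)y\le V(k,d)$.

Together with (6), this shows that $V(\ell,c)\le V(k,d)$.

If at least two players are alive in $k$, the reverse inequality follows from (6). Otherwise $k=re_i$ for some $i\ne a$ and $r\ge1$. In that case $x=d_i(r-1)\ge c_i(r)=y$, and

$$V(\ell,c)=H_{ai}(x,y)=d_i(r)=V(k,d).$$

This proves (A) for $\ell$ and every prize table on it.

**Proof of (B).** Let $b$ be a leader of $(\ell,d)$, and put $\lambda=d_b(1)$. Player $b$ need not be a leader for $c$, so we first modify $c$.

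Form $\tilde c$ from $c$ by raising the entry $c_b(1)$ to $\lambda$ and setting the ceiling to $\lambda$. All entries $c_j(r)$ with $r\ge1$ are at most $\lambda$. Hence $\tilde c$ is a prize table with leader $b$, and $c\le\tilde c\le d$ on $\ell$. Put

$$k=\ell-e_b,\qquad c'=T_b\tilde c,\qquad d'=T_bd.$$

Then $k\ne0$, and $c'\le d'$ on $k$ by Lemma 4(c). By (A) and (2),

$$V(\ell,d)=V(k,d'),\qquad V(\ell,c)\le V(\ell,\tilde c)=V(k,c').\tag{7}$$

First suppose that $b=i$ and $\ell_i=1$. Then $k_b=0$, so $d\le d'$ on $k$ by Lemma 4(a). Therefore

$$V(\ell,d)=V(k,d')\ge V(k,d)=V(\ell-e_i,d).$$

Also $V(\ell,d)\ge V(\ell,c)$ by (2). A convex combination of these two inequalities proves (B) in this case.

In every other case, $i$ is alive in $k$ and $b$ is alive in $\ell-e_i$. By Lemma 4(b) and (A),

$$V(\ell-e_i,d)=V(k-e_i,d').\tag{8}$$

We claim that (4) holds for $c',d'$ on $k$. Define the slacks

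$$
\begin{aligned}
\Delta(r)&=d_i(r)-(1-q)c_i(r)-q\,d_i(r-1)&&(1\le r\le\ell_i),\\
\Delta'(r)&=d'_i(r)-(1-q)c'_i(r)-q\,d'_i(r-1)&&(1\le r\le k_i).
\end{aligned}
$$

By assumption, $\Delta(r)\ge0$. If $b=i$, then (3) gives $\Delta'(r)=\Delta(r+1)\ge0$.

If $b\ne i$, put $\beta=\alpha_{bi}$. Substituting (3) and using $\lambda\le d_b(0)=d_i(0)$, we get

$$
\Delta'(1)=(1-\beta)\bigl(d_i(1)-(1-q)c_i(1)-q\lambda\bigr)
\ge(1-\beta)\Delta(1)\ge0.
$$

For $r\ge2$, substituting (3) into all three terms gives

$$\Delta'(r)=(1-\beta)\Delta(r)+\beta\Delta'(r-1).$$

Thus $\Delta'(r)\ge0$ for all $r$, which proves the claim.

The induction hypothesis (B) now yields

$$V(k,d')\ge(1-q)V(k,c')+qV(k-e_i,d').$$

Combining this with (7) and (8) proves (B). ∎

## 4. The optimal schedule

Start with $(\ell^0,c^0)=(\ell,c)$. For $t=1,\dots,L$, choose a leader $a_t$ of $(\ell^{t-1},c^{t-1})$ and put

$$\lambda_t=c^{t-1}_{a_t}(1),\qquad \ell^t=\ell^{t-1}-e_{a_t},\qquad c^t=T_{a_t}c^{t-1}.$$

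Repeated use of Proposition 5(A) gives

$$V(\ell,c)=V(0,c^L)=\lambda_L.\tag{9}$$

Player $i$ occurs exactly $\ell_i$ times in the word $a_1a_2\cdots a_L$. Let $\rho_i(r)$ be the index of its $r$th occurrence. At a position $k$, the *rank rule* matches the two alive players with the largest values of $\rho_i(k_i)$. Call a position *reachable* if some sequence of results leads to it from $\ell$ under this rule.

**Lemma 6.** *Let $k$ be reachable, with at least two players alive. Suppose that the rule matches $i$ and $j$, where $\rho_i(k_i)<\rho_j(k_j)$. Then*

$$Q_{ij}(k,c)=V(k,c)\qquad\text{and}\qquad V(k-e_j,c)\ge V(k-e_i,c).$$

That is, the match is optimal, and the organizer prefers a win by the player of smaller rank.

*Proof.* Use induction on $L$, the case $L=1$ being vacuous. Put $a=a_1$ and $d=T_ac$.

With one life left, $a$ has rank 1, so it plays only if exactly two players are alive. Hence $a$ is alive in $k$. By Lemma 4(b), it is a leader of $(k,c)$.

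Suppose that only one player is alive in $k-e_a$. Then $i=a$ and $k=e_a+re_j$ for some $r\ge1$. Only one match is possible, which gives the first assertion. For the second, Proposition 5(A) and Lemma 4(a) give

$$V(k-e_j,c)=d_j(r-1)\ge c_j(r)=V(k-e_a,c).$$

Now suppose that at least two players are alive in $k-e_a$. The same is then true of $k'-e_a$ for every position $k'$ on the way from $\ell$ to $k$.

Compare the rule for $a_1\cdots a_L$ at $k'$ with the rule for $a_2\cdots a_L$ at $k'-e_a$. Each player alive in $k'-e_a$ has rank exactly one smaller under the second rule. The only other player that can be alive in $k'$ is $a$, with rank 1. So the two rules choose the same pair, in the same rank order.

Thus $k-e_a$ is reachable in the instance $(\ell-e_a,d)$, and both assertions hold there by induction. Proposition 5(A), applied at $k$, $k-e_i$ and $k-e_j$, transfers them to $(k,c)$. ∎

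**Proof of Theorem 2.** By Lemma 6, the rank rule attains the maximum in (1) at every reachable position where a match is played. It is therefore optimal, with value $\lambda_L$ by (9). Each of the $L$ steps of the algorithm uses $O(L)$ operations.

For rational input, let $D$ be a common denominator of all input numbers. Each step multiplies a common denominator of the table by at most $D^L$. All entries remain between the smallest and largest initial prizes. The bit complexity is therefore polynomial in $L$ and the input length. ∎

**Proof of Theorem 1.** Take $\alpha=p$ and all $\ell_i=1$. Then (3) is the stated update, and $a_t$ has rank $t$. The rank rule first matches $a_n$ with $a_{n-1}$, then matches the winner with $a_{n-2}$, and so on. This is the stated ladder. ∎

## 5. Consequences

The corollaries in this section concern single elimination.

### Ladders simulate every format

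**Corollary 7.** *For every schedule, there is a lottery over at most $n$ ladders with exactly the same distribution of the champion. For rational input, one can decide in polynomial time whether a given distribution is achieved by some schedule.*

*Proof.* Let $K$ be the convex hull of the champion distributions of the ladders. Every point of $K$ is achieved by a lottery over ladders. If some schedule had a distribution outside $K$, a separating hyperplane would give a prize vector for which that schedule beats every ladder. This contradicts Theorem 1. Since $\dim K\le n-1$, Carathéodory's theorem gives the bound $n$.

The vertices of $K$ have polynomial encoding length, and Theorem 1 optimizes linear functions over $K$ in polynomial time. For such a polytope, membership is decidable in polynomial time by the equivalence of optimization and separation [7]. ∎

### Unknown probabilities

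Sensitivity to errors in the probabilities was studied for balanced brackets in [4]. When the format is free, the robust problem has a saddle point.

**Corollary 8.** *Given intervals $[\underline p_{ij},\overline p_{ij}]$ and prizes, one can compute in $O(n^2)$ operations a ladder, a matrix $P^*$ within the intervals, and a number $\lambda$ with these properties:*

- *The ladder has expected prize at least $\lambda$, however the probabilities are chosen within the intervals, even adaptively.*
- *Under $P^*$, no schedule has expected prize greater than $\lambda$.*

*Proof.* Run the algorithm with $\alpha=\underline p$ and put $\lambda=\lambda_n$. The first property follows from Theorem 2.

Define $P^*$ by $p^*_{a_sa_t}=\underline p_{a_sa_t}$ for $s<t$, with complementary entries for the reversed pairs. The run reads only the entries $\alpha_{a_sa_t}$ with $s<t$, so it is also a valid run on $P^*$. Theorem 1 gives the second property. ∎

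### Risk objectives

Let the value of a tournament be the popularity of its champion, an arbitrary real number.

**Corollary 9.** *Each of the following is maximized over all schedules by a ladder computable in polynomial time:*

- *the expected value;*
- *the probability of reaching a given value;*
- *the largest value reached with probability at least $1-\delta$, for a given $\delta\in[0,1)$.*

For $\delta=0$, the last quantity is the "value not at risk" of [2], applied to this scoring.

*Proof.* The first item is Theorem 1. For the second, use as prize the indicator of the players whose popularity reaches the target. For the third, try each of the at most $n$ popularity values as the target. ∎

### Coalitions

Suppose that the members of a coalition $C$ may adaptively throw matches to help the favourite. On a prescribed knockout tree, optimal manipulation is PSPACE-hard [5].

**Corollary 10.** *If the format may also be chosen, an optimal format and coalition strategy can be computed in $O(n^2)$ operations.*

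*Proof.* This is the model in which the organizer chooses the probabilities, with $\alpha_{ij}=1$ for $j\in C$ and $\alpha_{ij}=p_{ij}$ otherwise. By Lemma 6, it is optimal for a coalition member to throw exactly those matches in which it has the larger rank. ∎

### Monotone matrices

**Corollary 11.** *For a monotone matrix, the favourite's winning probability is maximized by the ladder in which the other players enter from strongest to weakest and the favourite enters last.*

*Proof.* The algorithm first chooses the favourite $f$. The remaining values are then $c_i=p_{fi}$, which are nondecreasing in $i$.

Whenever the remaining values are nondecreasing, the weakest remaining player $a$ is a leader. The updated values satisfy $c_a-c'_i=p_{ia}(c_a-c_i)$. Both factors on the right are nonnegative and nonincreasing in $i$, so the updated values are again nondecreasing. Hence the algorithm may choose the other players from weakest to strongest. ∎

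## 6. Balanced brackets with monotone probabilities

We now prove Theorem 3. The problem is in NP, because the winning probabilities in a given bracket can be computed from the leaves upward.

We reduce from the following packing problem. Given positive integers $x_1,\dots,x_m\le B$ with sum $kB$, where $k\ge2$, can they be divided into $k$ groups, each of sum $B$?

For $k=2$ this is Partition, which is NP-complete [6]. With numbers in unary, it is W[1]-hard with parameter $k$. Indeed, unary Bin Packing is W[1]-hard when parameterized by the number of bins [9], and unit items can be added to make the total exactly $kB$.

### The weakest player

Put $s=\lceil\log_2m\rceil$, $h=s+k$ and $n=2^h$. Form a list of $n-1$ weights consisting of $x_1,\dots,x_m$, a further $s$ copies of $B$, and zeros. Sort it as $w_1\le\dots\le w_{n-1}$. The total weight is $hB$. Define

$$p_{ij}=\tfrac12\quad(i,j<n),\qquad p_{ni}=\frac{w_i}{2B}\quad(i<n).$$

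This matrix is monotone. The favourite is player $n$.

A bracket divides the other players into blocks $S_0,\dots,S_{h-1}$ with $|S_r|=2^r$, where the favourite must beat the winner of $S_r$ in round $r+1$. Every such division arises from a bracket. The winner of each block is uniformly distributed in that block. Writing $w(S)$ for the total weight of $S$, the favourite therefore wins with probability

$$
\prod_{r=0}^{h-1}\frac{w(S_r)}{2^{r+1}B}
=\theta\prod_{r=0}^{h-1}\frac{w(S_r)}B,
\qquad\text{where }\theta=2^{-h(h+1)/2}.
$$

If every block has weight $B$, this equals $\theta$. Otherwise it is at most $\theta(1-B^{-2})$. To see this, repeatedly move one unit from a block total above $B$ to a block total below $B$. The product never decreases. Just before all totals become equal, they are $B+1,B-1,B,\dots,B$ in some order.

It remains to check that all blocks can have weight $B$ exactly when the packing instance is feasible.

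- Given a packing, put one of the added copies of $B$ in each of $S_0,\dots,S_{s-1}$. Put the $k$ groups in the other $k$ blocks, each of which has at least $m$ places. Fill the remaining places with zeros.
- Conversely, suppose that all blocks have weight $B$. The $s$ added copies then lie in distinct blocks, which contain no other positive weight. The remaining $k$ blocks give a packing.

So the optimum is $\theta$ for feasible instances, and at most $\theta(1-B^{-2})$ otherwise.

### The strongest player

Call the players $1,\dots,n$ *old*. Add a new favourite $0$ and *dummies* $n+1,\dots,2n-1$. Every non-dummy beats every dummy with certainty, and matches between dummies are even. Set $p_{0i}=1/2$ for $1\le i<n$, and $p_{0n}=1$. Every row is nondecreasing, so the matrix on these $2n$ players is monotone.

Suppose that the favourite's half of the bracket contains no old player. The other half is then a bracket on the old players. If $n$ wins that half with probability $\pi$, the favourite wins the tournament with probability $(1+\pi)/2$.

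Suppose instead that the favourite's half contains an old player. The other half also contains one, because there are only $n-1$ dummies. Any sub-bracket that contains an old player and does not contain $0$ is won by an old player. The favourite must therefore beat at least two old players, at least one of whom is not $n$. It wins with probability at most $1/2$.

So the optimum is $(1+\theta)/2$ for feasible instances, and is smaller by at least $\theta/(2B^2)$ otherwise.

### Strict monotonicity and conclusion

Put $\gamma=\theta/(2B^2)$. In both constructions, the optimum is a known number $v$ for feasible instances and at most $v-\gamma$ otherwise. Replace each $p_{ij}$ by

$$(1-\varepsilon)p_{ij}+\varepsilon\left(\frac12+\frac{j-i}{4n}\right),\qquad \varepsilon=\frac{\gamma}{8n}.$$

This is a strictly monotone probability matrix. Each entry changes by at most $\varepsilon$, and there are fewer than $2n$ matches. Coupling the two tournaments match by match shows that every winning probability changes by less than $\gamma/4$. The threshold $v-\gamma/2$ therefore separates feasible from infeasible instances.

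For $k=2$, the construction takes polynomial time. This proves NP-completeness in both cases.

For general $k$, we have $n\le2^{k+1}m$. In the weakest-player construction $v=\theta$, so the relative gap after perturbation is at least $1/(4B^2)$. An FPTAS run with relative error $1/(8B^2)$ would decide the packing instance in time $(2^kmB)^{O(1)}$. For unary input, this implies $\mathrm{FPT}=\mathrm{W}[1]$. ∎

## 7. Scope and remaining questions

The proof of Theorem 2 applies to every prize table. It therefore also allows a revenue $u_j\ge0$ for each match *lost* by $j$. If $i$ becomes champion with $r$ lives left, the total revenue is $\sum_j u_j\ell_j-u_ir$, which is nonincreasing in $r$.

Revenue attached to the *winner* of each match behaves differently. By [2, Lemma 2.1], it is NP-hard to decide whether some ladder ensures that every match is won by a popular player. Maximizing the expected number of such matches is therefore NP-hard too. We do not determine its approximability.

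Theorem 3 gives weak NP-hardness and conditionally excludes an FPTAS. It leaves open whether the balanced monotone problem is strongly NP-hard, and whether it has a PTAS.
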